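\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tD}{\tilde D}

\title{Curves with prescribed automorphism group in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let a finite group $H$ act on a curve of genus $g\ge2$ in characteristic $p>0$, with arbitrary
ramification. Outside a class of exceptional actions, which have rational quotient and at most three
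branch points, we show that a generic curve with an action of this type has no automorphisms beyond
those allowed in characteristic $0$. This gives a necessary and sufficient condition for $H$ to be the full
automorphism group of a non-exceptional genus $g$ curve. If $p\nmid|H|$, the condition is the same as
over $\bC$. For exceptional actions the characteristic $0$ theorem fails.
\end{abstract}

\maketitle

\section{Introduction}

A finite group $H$ that acts on a curve of genus $g$ need not be the {\bf full automorphism group} of any
such curve, because the action may force further automorphisms. Over $\bC$ this is well understood. Let $X$
be a generic $H$-curve, let $h$ be the genus of $X/H$, and let $s$ be the number of branch points. Magaard,
Shaska, Shpectorov and V\"olklein \cite[Theorem 5.1]{MSSV} show the following.
\begin{enumerate}
\item[(i)] $\Aut(X)=H$, except possibly for $(h,s)=(2,0)$, $(1,2)$, $(1,1)$, $(0,4)$, $(0,3)$.
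\item[(ii)] If $h>0$, then $H$ has index at most $2$ in $\Aut(X)$.
\item[(iii)] If $h=0$ and there are four branch points, then $H$ is normal of index at most $4$.
\end{enumerate}
In all cases the index is at most $24$. From this they obtain a criterion, in terms of generating systems,
for $H$ to be the full automorphism group of a non-exceptional curve of genus $g$
\cite[Theorem 5.3]{MSSV}.

Their proof compares the dimensions of the loci of $H$-curves and of $G$-curves, for $H<G$. In
characteristic $p$ the dimension formula breaks down, since a wild branch point has moduli of its own.
Assuming $p\nmid|H|$ does not remove the difficulty, because the unknown group $G$ may still act wildly.

Part I recalls what is known. In Part II we prove (i), (ii) and (iii) {\bf in every characteristic and for
every action, tame or wild} (Theorem \ref{main}). The only change is that a branch point with ramification
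index $e$ and different exponent $d$ contributes $\lceil d/e\rceil$ to $s$. This number is $1$ at a tame
point. We deduce a criterion for full automorphism groups over any algebraically closed field of
characteristic $p$, including $\overline\bF_p$ (Theorem \ref{criterion}). The proof has two parts. A first
order argument settles the case $|H|<g-1$. For the remaining cases we bound the ways in which a wildly
ramified local extension can move in a family (Lemma \ref{local}), and compare the bound with the
Riemann--Hurwitz formula.

In Part III we show that for $p\nmid|H|$ the criterion of \cite{MSSV} holds unchanged, however small $p$ is
compared with $g$ (Theorem \ref{primetop}). We then give examples showing that the exceptional actions have
to be left out. In particular, the bound $24$ cannot be replaced by any constant, in any positive
characteristic. We do not classify the automorphism groups of exceptional curves, and for $p\mid|H|$ we do
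not decide which actions exist.

\medskip\noindent
{\bf Notation:} $k$ is an algebraically closed field of characteristic $p>0$. Curves are smooth, projective
and geometrically connected, and points are geometric points. We write $T_C$ for the tangent sheaf of a curve
$C$, and $K_C$ for a canonical divisor.

\part{Earlier work}

\subsection{Characteristic $0$}
Singerman \cite{Si} listed the signatures for which no Fuchsian group is maximal, and Ries \cite{Ri} studied
the resulting coincidences between loci in moduli space. The algebraic treatment is that of \cite{MSSV}.
Bujalance, Cirre and Conder \cite{BCC} give conditions for an action to extend, including the case of three
branch points.

\subsection{Positive characteristic}
For $p>2g+1$ the automorphism groups in genus $g$ are those of characteristic $0$. Broughton, Shaska and
Wootton \cite{BSW} record this in their survey, and say that they know of no results in characteristic $p$
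comparable to those of \cite{Si}, \cite{Ri}, \cite{MSSV}. Every finite group is a full automorphism group in
some genus, by Madden and Valentini \cite{MV}. For prescribed genus, the results known to us concern
particular groups. For the trivial group and the hyperelliptic involution see Poonen \cite{Po}, Zhu
\cite{Zh}, and Achter, Glass and Pries \cite{AGP}. For Artin--Schreier covers of the line see Lehr and
Matignon \cite{LM} and the recent paper of Tafazolian and Kazemifard \cite{TK}.

\subsection{Deformations}
The deformation theory of wild actions is due to Bertin and M\'ezard \cite{BM}. The numbers
$\lceil d/e\rceil$, and the space called $V$ below, appear in the tangent space computations of \cite{BM},
Cornelissen and Kato \cite{CK}, and Kontogeorgis \cite{Ko}. Pries \cite{Pr} bounds the dimension of families
with constant ramification. Lemma \ref{schiffer} uses the classical Schiffer variations. Lemma \ref{local} is
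in the spirit of Ax's estimate \cite{Ax} for almost invariant elements of a local field. The count in Section
\ref{restr} is modelled on \cite[Lemma 4.1]{MSSV}.

\part{Extra automorphisms of non-exceptional $H$-curves}

\section{Ramification type and weights of an $H$-curve}\label{types}

Let $L/F$ be a totally ramified separable extension of Laurent series fields, of degree $e$ and different
exponent $d$. Put $N(L/F)=d-e+1$. If $u$ and $w$ are uniformizers of $L$ and $F$, this is the order in $u$ of
$(u/w)\,dw/du$. It vanishes exactly when $L/F$ is tame. For an intermediate field $F'$ we have
\begin{equation}\label{tower}
N(L/F)\ =\ N(L/F')+[L:F']\,N(F'/F).
\end{equation}
If $L/F$ is Galois with wild inertia group $P$, Hilbert's formula gives
\begin{equation}\label{hilbert}
N(L/F)\ =\ \sum_{1\ne\sigma\in P}\ord_u(\sigma u/u-1)\ \ge\ |P|-1 .
\end{equation}
In that case $e/|P|$ divides $N(L/F)$, by \eqref{tower} applied to the fixed field of a complement of $P$.
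So a Galois extension with $N=1$ has $p=e=d=2$. We call it {\bf minimal wild}.

An {\bf $H$-curve} is a curve $X$ of genus $g\ge2$ with a faithful action of $H$. Two $H$-curves have the
same {\bf type} if they have the same genus, and some $H$-equivariant bijection between their ramification
points preserves the lower ramification groups and their characters on the tangent lines. Let $\cH$ be the
moduli stack over $\overline\bF_p$ of $H$-curves of genus $g$. We call $X$ {\bf generic} if its point in $\cH$
is not a specialization of another point of the same type. Thus the generic points of all components of $\cH$
are included, and so are those of the locus of any given type.

Let $\pi:X\to Y=X/H$ be the quotient map, $h$ the genus of $Y$, $Q\subset Y$ the set of branch points, and
$r=|Q|$. For $y\in Y$ let $e_y$ and $d_y$ be the ramification index and different exponent above $y$. Define
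\[
s_y=\lceil d_y/e_y\rceil,\qquad c_y=d_y/e_y-s_y+1\in(0,1],\qquad B=\sum_y s_y\,y,\qquad s=\deg B .
\]
We call $s_y$ the {\bf weight} of $y$. A branch point has weight $1$ if and only if it is tame or minimal
wild. By Riemann--Hurwitz,
\begin{equation}\label{RH}
\kappa\ :=\ \frac{2g-2}{|H|}\ =\ 2h-2+\sum_{y\in Q}\frac{d_y}{e_y}.
\end{equation}
Since $\kappa>0$, we have $2h+s\ge3$. The five pairs in (i) are those with $2h+s\le4$.

We call the $H$-curve $X$ {\bf exceptional} if $h=0$, $r\le3$ and $s\le4$. For tame actions this means
$(h,r)=(0,3)$, as in \cite{MSSV}. A curve is exceptional if it is so as an $\Aut(X)$-curve. For a
non-exceptional $H$-curve define $A\le\Aut(Y)$ as follows.
\begin{itemize}
\item If $(h,s)=(2,0)$, $(1,2)$ or $(1,1)$, then $A$ is generated by the involution of the degree $2$ pencil
$|K_Y|$, $|B|$ or $|2B|$, respectively.
\item If $(h,s)=(0,4)$, so that $r=4$, then $A$ is the Klein $4$-group acting on $Q$ by double transpositions.
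\item If $2h+s\ge5$, then $A=1$.
\end{itemize}

\section{Locally trivial deformations}\label{deform}

Let $X$ be an $H$-curve over $k$. Fix affine open sets $U_1\supset Q$ and $U_2\subset Y\setminus Q$ that cover
$Y$, and put $U=U_1\cap U_2$. Let $R=k[[\mathbf t]]$ be a power series ring in finitely many variables $t_i$.
Let $\gamma$ be an $R$-automorphism of $\mathcal O(U)[[\mathbf t]]$ that is the identity modulo $(\mathbf t)$.
Since $U$ is smooth and affine, there is such a $\gamma$ with
\[
\gamma\ \equiv\ 1+\sum t_i\xi_i \pmod{(\mathbf t)^2}
\]
for any given vector fields $\xi_i$ on $U$. Since $\pi$ is \'etale over $U$, the map $\gamma$ lifts uniquely
to an automorphism of the same kind over $\pi^{-1}(U)$, and the lift commutes with $H$. Glue the constant formal
deformations over $U_1$ and $U_2$ by means of $\gamma$, and algebraize. We obtain an $H$-curve $\cX$ over $R$
with quotient $\cY$, which we call a {\bf locally trivial deformation} of $X$.

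The ramification is constant in this family. Precisely, a ramification point $x\in X$ and its image $y$ extend
to sections. Local parameters $u_x$ and $\tau_y$ extend to formal parameters along these sections, and the
series that describe $\tau_y$ and the action of the inertia group in terms of $u_x$ still have coefficients in
$k$. There is no other ramification. So all fibers have the type of $X$.

Call an automorphism of $X$ {\bf persistent} if it extends to every locally trivial deformation. {\it
For the rest of Part II, $G$ denotes the group of persistent automorphisms.} It contains $H$.

\begin{Lemma}\label{persistent}
{\rm(a)} There is an $H$-curve $X'$ over $k$, of the same type as $X$, with $\Aut(X')\cong G$ by an
isomorphism that is the identity on $H$.

{\rm(b)} If $X$ is generic, then $G=\Aut(X)$.
\end{Lemma}

\begin{proof}
The automorphism scheme of $\cX/R$ is finite and unramified \cite[Theorem 1.11]{DM}. Hence it is a disjoint
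union of closed subschemes of $\Spec R$, one for each element of $\Aut(X)$. So extensions are unique, and the
automorphism group of the geometric generic fiber consists of those elements of $\Aut(X)$ that extend to $\cX$.

(b) The generic fiber has the type of $X$ and specializes to $X$. So it defines the same point of $\cH$, and
has as many automorphisms as $X$.

(a) For each $\sigma\notin G$ choose a gluing map for which $\sigma$ does not extend, using disjoint sets of
variables. The composite of these maps gives a deformation whose geometric generic fiber has automorphism
group $G$. Spread out this fiber over a $k$-variety. The type and the automorphism group are constant on a
dense open subset. Take for $X'$ the fiber at a $k$-point of that subset.
\end{proof}

\begin{Lemma}\label{schiffer}
{\rm(a)} Pull-back embeds $V=H^1(Y,T_Y(-B))$ in $H^1(X,T_X)$, and $G$ fixes the image pointwise.

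{\rm(b)} If $y\in Y$ and $G$ does not preserve $\pi^{-1}(y)$, then $\kappa\le2c_y$. In particular,
$\kappa\le2$ if $G\ne H$.
\end{Lemma}

\begin{proof}
We view $H^1$ as the space of systems of principal parts modulo those of rational sections. If $\tau$ is a
local parameter at $y$, the field $\tau^j\partial_\tau$ has order $je_y-d_y$ at the points above $y$. So it is
regular there if and only if $j\ge s_y$. Thus principal parts for $T_Y(-B)$ embed in those for $T_X$.

(a) Suppose a system coming from $Y$ is realized by a rational vector field on $X$. This field is unique, as
$H^0(X,T_X)=0$. Hence it is $H$-invariant and comes from $Y$. This proves injectivity. Each class in $V$ is
represented by a vector field $\xi$ on $U$. Its image is, up to sign, the first order class of a locally
trivial deformation with $\gamma\equiv1+t\xi$. An automorphism that extends to this deformation fixes the class.

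(b) Let $\theta$ be the principal part of $\tau^{s_y-1}\partial_\tau$ along $\pi^{-1}(y)$. It has a pole of
order $e_yc_y$ at each point of this fiber, so its poles have total degree $|H|c_y$. Let $\sigma\in G$ move the
fiber. Then $\sigma\theta-\theta\ne0$, and by (a) it is the system of principal parts of a rational vector
field. A non-zero vector field on $X$ has at least $2g-2$ poles. Thus $2g-2\le2|H|c_y$. If $G\neq H$, then $G$
does not preserve a general fiber.
\end{proof}

\section{Moving a wildly ramified extension}\label{localsection}

Let $K\supset k$ be a field. Consider fields
\[
F=K((w))\ \subset\ K((\tau))\ \subset\ L=K((u)),
\]
where $L/F$ is Galois, $\tau\in k[[u]]$, and $w=\varphi(\tau)$ with $\varphi=T^\ell+\cdots\in K[[T]]$. Write
$\ell=q\ell_0$, with $q$ a power of $p$ and $p\nmid\ell_0$. Put $N=N(K((\tau))/F)$, so that
$\varphi'/\varphi$ has order $N-1$.

Let $D$ be a derivation of $K$. We write $\varphi^D$ for the series obtained by applying $D$ to the
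coefficients of $\varphi$, and $D_u$ for the derivation of $K((u))$ that acts in this way. Let
$\psi\in TK[[T]]$, and put
\begin{equation}\label{rho}
\rho\ =\ \varphi^D/\varphi-\psi(\varphi),\qquad J=\ord\rho .
\end{equation}
Then $0<J\le\infty$, because $\varphi$ has leading coefficient $1$.

\begin{Lemma}\label{local}
Suppose $J<N$. Then $p\ell_0$ divides $J$. Let $q_1$ be the largest power of $p$ dividing $J$. If $q_1<q$, then
\[
(N-J)(q-1)\ \le\ N(q_1-1).
\]
\end{Lemma}

\begin{proof}
Let $v$ be the valuation on an algebraic closure of $L$ with $v(\tau)=1$. Put
\[
\Psi(T)=\frac{\rho(T)-\rho(\tau)}{T-\tau}\ \in\ K[[\tau,T]].
\]
We claim that each of the $\ell$ conjugates $\tau'$ of $\tau$ over $F$ satisfies
\begin{equation}\label{Psi}
v(\Psi(\tau'))\ \ge\ N-1 .
\end{equation}
For $\tau'=\tau$ this follows from $\rho'=(\varphi'/\varphi)^D-\psi'(\varphi)\varphi'$. For $\tau'\ne\tau$,
apply $D_u$ to the equation $\varphi(\tau')=\varphi(\tau)$. Since $D_u\tau=0$, we get
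\[
\rho(\tau')-\rho(\tau)\ =\ -\,\frac{\varphi'(\tau')}{\varphi(\tau')}\ D_u(\tau'-\tau).
\]
As $D_u$ does not lower valuations, \eqref{Psi} follows.

By Weierstrass preparation, $\Psi$ is a unit times $\prod_{i=1}^{J-1}(T-\beta_i)$. Reducing
$\tau^{1-J}\Psi(\tau T)$ modulo $\tau$, we see that the $\beta_i/\tau$ reduce to the roots of $(T^J-1)/(T-1)$,
counted with multiplicity. In the same way, $\varphi(T)-w$ is a unit times $\prod(T-\tau')$, and the
$\tau'/\tau$ reduce to the roots of $T^\ell-1$. By \eqref{Psi} we have $v(\Psi(\tau'))>J-1$. So every
$\ell_0$-th root of unity, including $1$, is a root of $(T^J-1)/(T-1)$. Hence $p\ell_0\mid J$.

The disc $v(T-\tau)>1$ contains exactly $q_1-1$ of the $\beta_i$, and a set $\Omega$ of exactly $q$ conjugates
of $\tau$. For real $t\ge1$ let $a(t)$ be the number of distinct discs $v(T-\tau')>t$ with $\tau'\in\Omega$.
The Galois group permutes the conjugates transitively and preserves distances, so these discs all contain
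$q/a(t)$ elements of $\Omega$. In particular $a(t)$ is a power of $p$. From $v(\varphi'(\tau))=\ell-1+N$ we get
\[
N\ =\ \sum_{\tau'\ne\tau}\bigl(v(\tau-\tau')-1\bigr)\ =\ \int_1^\infty\Bigl(\frac q{a(t)}-1\Bigr)\,dt .
\]
Let $t$ increase from $1$. Each time the current disc splits, pass to a subdisc that contains the fewest
$\beta_i$. This leads to an element $\tau'\in\Omega$ such that, for all $t$, the number $b(t)$ of indices $i$
with $v(\beta_i-\tau')>t$ is at most $(q_1-1)/a(t)$. Since $b(t)$ is an integer and $q_1<q$,
\[
b(t)\ \le\ \max\Bigl(\frac{q_1}{a(t)}-1,\ 0\Bigr)\ \le\ \frac{q_1-1}{q-1}\Bigl(\frac q{a(t)}-1\Bigr).
\]
Now \eqref{Psi} gives
\[
N-1\ \le\ v(\Psi(\tau'))\ =\ J-1+\int_1^\infty b(t)\,dt\ \le\ J-1+\frac{q_1-1}{q-1}\,N. \qedhere
\]
\end{proof}

\begin{Lemma}\label{gap}
Let $e'\ge1$ be an integer prime to $p$, and put $\nu=N-\ell/e'$ and $\lambda=1-1/e'$. Suppose that $\nu>0$
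and $J<N$. If $e'=1$, suppose also that $J\ne\ell$. Then
\[
\nu>N-J\qquad\text{and}\qquad\nu\ge N-J+\lambda .
\]
\end{Lemma}

\begin{proof}
We must show that $J-\ell/e'$ is positive and at least $\lambda$. Note that $\ell\ge2$, since $N>0$. If
$q\mid J$, then $\ell\mid J$ by Lemma \ref{local}, and so $J-\ell/e'\ge1$.

Otherwise $q=q_1q_2$ with $p\mid q_2$, and $J=q_1\ell_0j$ with $p\nmid j$. The inequality of Lemma
\ref{local} becomes
\begin{equation}\label{digits}
N(q_2-1)\ \le\ \ell_0\,j\,(q-1).
\end{equation}
The integer $\varepsilon=e'j-q_2$ is prime to $p$, hence non-zero. If $\varepsilon<0$, then
$j\le(q_2-1)/e'$, and \eqref{digits} gives $N<\ell/e'$. This contradicts $\nu>0$. So $\varepsilon\ge1$, and
$J-\ell/e'=q_1\ell_0\varepsilon/e'$ is positive.

Inserting $N\ge J+1$ in \eqref{digits} gives $q_2-1\le\ell_0j(q_1-1)$. Therefore
$e'j\le\ell_0j(q_1-1)+1+\varepsilon$, and
\[
e'-1\ \le\ \ell_0(q_1-1)+\varepsilon\ \le\ q_1\ell_0\varepsilon .
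\]
This says that $J-\ell/e'\ge\lambda$.
\end{proof}

\section{Comparing the quotients by $H$ and $G$}\label{restr}

\begin{Proposition}\label{normal}
If $h>0$ or $r\ge4$, then $H$ is normal in $G$.
\end{Proposition}

The proof takes up this section. The hypothesis means that $3h-3+r>0$. We may assume that $n=[G:H]>2$. Then
$\kappa\le2$ by Lemma \ref{schiffer}, so either $h\le1$ or $(h,r)=(2,0)$.

\subsection{The set-up}
Put $b_y=0$, $1$ or $2$ according as $y\in Y$ is unbranched, a tame branch point, or wild. Let
\[
\Delta_Y=\sum b_y\,y,\qquad \delta=h^1(T_Y(-\Delta_Y))=3h-3+\deg\Delta_Y\ \ge\ 3h-3+r .
\]
Take a locally trivial deformation in $\delta$ variables such that $\xi_1,\dots,\xi_\delta$ represent a basis
of $H^1(Y,T_Y(-\Delta_Y))$. Then $\cY$ is the universal deformation of $Y$ with the marked points $Q$ and the
cotangent vectors $d\tau_y$ at the wild points. The group $G$ acts on $\cX$.

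Let $K_0$ be the fraction field of $R$. Let $K$ be the finite, possibly inseparable, extension of $K_0$
generated by the coordinates of all points of the generic fiber with non-trivial stabilizer in $G$. Since
$[K:K^p]=[K_0:K_0^p]=p^\delta$, the $K$-space $\Der(K)$ of derivations of $K$ has dimension $\delta$.

{\it In the rest of this section $X$ and $Y$ denote the fibers over $K$.} Let $Z=X/G$, let $S\subset Z$ be the
branch set of $X\to Z$, and define $e_z$, $d_z$, $b_z$, $\Delta_Z$ for this cover as before. The words tame and
wild refer to $X\to Y$ for points of $Y$, and to $X\to Z$ for points of $Z$. Let $f:Y\to Z$ be the natural map.
Let $n_y$ be its ramification index at $y$, and $n_y-1+N_y$ its different exponent. Thus $e_z=e_yn_y$ if
$f(y)=z$. We have to show that $f$ is Galois.

\begin{Lemma}\label{kinds}
Each wild point $z\in Z$ is of one of the following kinds.
\begin{enumerate}
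\item[(I)] The fiber $f^{-1}(z)$ contains a point that is not wild, or two minimal wild points.
\item[(II)] The fiber $f^{-1}(z)$ consists of a single point, and this point is wild.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose the fiber contains two wild points $y_1,y_2$. On the special fiber, $G$ then preserves neither
$\pi^{-1}(y_1)$ nor $\pi^{-1}(y_2)$. So $\kappa\le c_{y_1}+c_{y_2}$ by Lemma \ref{schiffer}. By \eqref{RH} this
means
\[
2h+(s_{y_1}-1)+(s_{y_2}-1)+\sum_{y\ne y_1,y_2}d_y/e_y\ \le\ 2 .
\]
If $h>0$, both weights are $1$. If $h=0$, the last sum has at least two terms $\ge1/2$, so one of the weights
is $1$. Then $p=2$, those terms are $\ge2/3$, and both weights are $1$.
\end{proof}

Choose a local parameter $w_z\in K(Z)$ at each $z\in S$. For wild $z$, choose $x\in X$ above $z$, let
$L=K((u))$ be the completion at $x$, and define $\tau$ as follows.

For kind (I), write $e_z=qm$ with $q$ a power of $p$ and $p\nmid m$. Choose $u$ so that a cyclic subgroup of
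order $m$ of the inertia group acts on it by scalars, and put $\tau=u^m$. For kind (II), with fiber $\{y\}$,
take $u=u_x$ and $\tau=\tau_y$ as in Section \ref{deform}.

After scaling $w=w_z$ we are in the situation of Section \ref{localsection}. For kind (II) we have $\ell=n$
and $N=N_y$. For kind (I) we have $\ell=q$ and $d_z=qm-1+mN$. In that case \eqref{tower} gives, for $y$ above $z$,
\begin{equation}\label{kindI}
mN=e_yN_y\ \text{ if $y$ is not wild},\qquad mN=2N_y+1\ \text{ if $y$ is minimal wild}.
\end{equation}
In the first case $e_y\mid m$ and $q\mid n_y$. In the second, $n_y=qm/2$. So $n\ge q$ for kind (I).

\subsection{Counting moduli}
Put $M_Z=2K_Z+\Delta_Z$ and $\delta_Z=h^0(M_Z)=h^1(T_Z(-\Delta_Z))$. Let $\cE$ be the $K$-space of derivations
$\tD$ of $K(Z)$ that preserve $K$ and all local rings of $Z$, and satisfy $\tD w_z\in(w_z^{b_z})$ for $z\in S$.
The sheaf of such derivations is an extension of the constant sheaf $\Der(K)$ by $T_Z(-\Delta_Z)$. Hence
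\[
\dim\cE\ \ge\ \delta-\delta_Z+h^0(T_Z(-\Delta_Z)).
\]
Each $\tD\in\cE$ extends uniquely to $K(X)$, where it commutes with $G$. Let $D$ be its restriction to $K$. On
a completion $K((u))$ it acts as $D_u+(\tD u)\,\partial_u$.

At a wild point $z$ write $\tD w=w\psi(w)$, and define $\rho$ and $J=J_z(\tD)$ by \eqref{rho}. The series
$\rho$ depends $K$-linearly on $\tD$. From $\tD w=\varphi^D(\tau)+\varphi'(\tau)\tD\tau$ we obtain
\begin{equation}\label{J}
J_z(\tD)\ =\ N+\ord_\tau(\tD\tau/\tau).
\end{equation}
Call a value $J$ {\bf small} if $J<N$ for kind (I), and if $J\le N$ for kind (II). Let $\mu_z$ be the number
of small values taken by $J_z$ on $\cE$. Put $\mu_z=0$ for tame $z$, and $\mu=\sum_{z\in S}\mu_z$.

\begin{Lemma}\label{count}
We have $\mu\ge\delta-\delta_Z+h^0(T_Z(-\Delta_Z))$.
\end{Lemma}

\begin{proof}
The $\tD$ for which $J_z(\tD)$ is not small form a subspace of codimension $\mu_z$. So it suffices to show
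that $\tD=0$ if no $J_z(\tD)$ is small.

Let $z\in S$ be tame or of kind (I). The condition that $\tD$ maps a uniformizer into the maximal ideal does
not depend on the uniformizer, and is inherited by tame extensions. It holds for $K((w))$ if $z$ is tame, and
for $K((\tau))$ if $z$ is of kind (I), by \eqref{J}. Since $\tD$ commutes with $G$, it follows that
\begin{equation}\label{log}
\tD \text{ preserves the local ring and maximal ideal of each $x\in X$ above such a $z$.}
\end{equation}
Suppose $x$ lies above $y\in Q$. Since $\tau_y\in k[[u_x]]$, the element
$\tD\tau_y=(d\tau_y/du_x)\,\tD u_x$ has order at least $d_y+1$ in $u_x$. This is $\ge e_y$, and it is $>e_y$
if $y$ is wild. So $\tD\tau_y\in(\tau_y^{b_y})$. The same holds above a point of kind (II), by \eqref{J}.
Outside $S$ the covers are \'etale. Thus $\tD$ preserves all local rings of $Y$, and
$\tD\tau_y\in(\tau_y^{b_y})$ for all $y\in Q$.

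This says that $D|_{K_0}$ lies in the kernel of the Kodaira--Spencer map
\[
\Der(K_0,K)=\bigoplus K\,\partial/\partial t_i\ \longrightarrow\ H^1(Y,T_Y(-\Delta_Y)).
\]
That map comes from a map of free $R$-modules of rank $\delta$, which is bijective modulo $(\mathbf t)$ by the
choice of the $\xi_i$. Hence $D|_{K_0}=0$.

So the derivation $1\otimes D$ of $K_0(X)\otimes_{K_0}K$ is defined. It differs from $\tD$ by an element of
$H^0(Y,T_Y(-\Delta_Y))=0$. Let $x$ be as in \eqref{log}, and let $\alpha\in K_0(X)$ be regular at $x$. Then the
constant $\tD(\alpha-\alpha(x))=-D(\alpha(x))$ vanishes at $x$. So $D$ kills the coordinates of $x$. The
points of $X$ above a point of kind (II) are $K_0$-rational. By the definition of $K$ we get $D=0$, and then
$\tD=0$.
\end{proof}

\subsection{The case $\delta_Z=0$}
Here $Z$ has genus $0$ and $\deg\Delta_Z\le3$. By Lemma \ref{count} there is a wild point $z$. So $S$ consists
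of $z$ and at most one tame point $z'$. If there is no tame point, let $z'$ be any point other than $z$. Put
$e'=e_{z'}$, and define $\nu$ and $\lambda$ as in Lemma \ref{gap}. By Lemma \ref{count}, $J_z$ takes at least
$\delta$ small values. If $e'=1$, then $h^0(T_Z(-\Delta_Z))=1$, so there are still $\delta$ of them after we
discard the value $\ell$. Let $J$ be the least of the remaining values.

Pull back to $Y$ a differential with simple poles at $z,z'$ and no other poles. Taking degrees gives
\begin{equation}\label{degree}
2h-2\ =\ \sum_{f(y)=z}(N_y-1)\ -\ |f^{-1}(z')| .
\end{equation}
Since $\sum_{f(y)=z}n_y/e'=n/e'=\sum_{f(y)=z'}1/e_y$, this can be written as
\begin{equation}\label{balance}
\sum_{f(y)=z}\Bigl(N_y-\frac{n_y}{e'}-1\Bigr)\ =\ 2h-2+\sum_{f(y)=z'}\Bigl(1-\frac1{e_y}\Bigr).
\end{equation}
In the last sum only points of $Q$ contribute, and each of them contributes between $1/2$ and $\lambda$.

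\medskip\noindent{\bf Case 1:} $z$ is of kind (II). \
The other $r-1$ points of $Q$ lie above $z'$ and are tame, so $\delta=3h-2+r$. The left side of
\eqref{balance} is $\nu-1$. Since $h>0$ or $r\ge4$, we get
\[
0\ <\ \nu\ \le\ 2h-1+(r-1)\lambda .
\]
Also $N-J\ge\delta-1=3h-3+r>0$, so Lemma \ref{gap} applies. For $h>0$ it gives $\nu>3h-3+r\ge2h-2+r$. For
$h=0$ it gives $\nu\ge r-3+\lambda$. As $\lambda<1$, both contradict the upper bound.

\medskip\noindent{\bf Case 2:} $z$ is of kind (I). \
Riemann--Hurwitz for $X\to Z$ gives $\kappa=(n/q)(\nu-1/m)$. So $\nu>0$, and $\kappa\ge\nu-1$ because
$n\ge q$. The small values are multiples of $p$, by Lemma \ref{local}. Hence $N-J\ge2\delta-1$, and Lemma
\ref{gap} yields $2\ge\kappa>2\delta-2$. Therefore $\delta=1$. This means that $Y$ has no wild point and
$(h,r)=(0,4)$ or $(1,1)$.

Lemma \ref{gap} also gives $\nu>1$ and $\nu\ge1+\lambda$. By \eqref{kindI}, the terms on the left of
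\eqref{balance} are $\nu m/e_y-1$. Each of them is positive and $\ge\lambda$. If a point of $Q$ were above $z$,
the right side would be at most $3\lambda-2<\lambda$ for $h=0$, and $0$ for $h=1$. So $Q\subset f^{-1}(z')$.
Then $\lambda>0$, and the right side is at most $4\lambda-2$ or $\lambda$, hence less than $2\lambda$. It
follows that there is only one point $y$ above $z$, and that $m=1$. Thus $n=q$ and $N_y=N$. By
\eqref{hilbert}, Lemma \ref{local} and \eqref{degree},
\[
N\ge n-1,\qquad N>J\ge p,\qquad |f^{-1}(z')|=N+1-2h .
\]

Let $h=0$. Then $f$ is unramified above $z'$, so $f^{-1}(z')=Q$, $n=4$ and $p=2$. Placing $y$ and $z$ at
infinity, $f$ becomes a quartic polynomial with constant derivative. Such a polynomial is additive up to its
constant term. Hence $f$ is Galois.

Let $h=1$. Then $N-2$ points above $z'$ have index $e'$, so $N+1\ge n\ge(N-2)e'+1$. This leaves
$(N,e')=(3,2)$, $(4,2)$, $(3,3)$. The first is impossible since $p<N$ and $p\nmid e'$. The second gives $n=5$,
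contrary to $p<N$. In the third case $p=2$ and $n=4$. The inertia groups above $z$ act regularly on the four
sheets of $f$. They are elementary abelian, since all terms in \eqref{hilbert} equal $1$. The inertia groups
above $z'$ act by $3$-cycles. As $Z$ has genus $0$, the inertia groups generate the monodromy group of $f$,
which is therefore the alternating group of degree $4$. So $Z$ has a cyclic cubic cover branched only at $z'$,
which is impossible.

\subsection{The case $\delta_Z>0$}
Put $M=f^*M_Z$. Then $M\sim2K_Y+\Delta_Y-E$, where $E$ is supported above $S$, and its coefficient at a point
$y$ above $z\in S$ is
\[
E_y=n_y-2+b_y\ \text{ if $z$ is tame},\qquad E_y=2N_y-2+b_y\ \text{ if $z$ is wild}.
\]
We have $E\ge0$: in the first formula $n_y=1$ forces $y\in Q$, and in the second $N_y=0$ forces $y$ to be
wild. If $y\notin Q$, the local extension of $f$ at $y$ is Galois. Hence
\begin{equation}\label{two}
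y\notin Q,\quad f(y)=z\in S,\quad E_y=0\qquad\Longrightarrow\qquad e_z=n_y=2,\quad d_z=b_z .
\end{equation}

Let $E(z)$ be the degree of the part of $E$ above $z$. For kind (I), Lemma \ref{local} gives
$\mu_z\le(N-1)/2$, while \eqref{kindI} gives $E(z)\ge2N-2$. So $\mu_z\le E(z)/4$, and this holds trivially for
tame $z$. For kind (II) we have $E(z)=2N$ and $\mu_z\le\lfloor(N+1)/2\rfloor$. Consequently:
\begin{itemize}
\item $E(z)-\mu_z\ge0$, with equality only if $E(z)=0$;
\item $E(z)-\mu_z=1$ only if $E(z)=1$, or if $z$ is of kind (II) with $N=1$.
\end{itemize}
By Lemma \ref{count} and Riemann--Roch,
\begin{equation}\label{RR}
\delta-\mu\ \le\ \delta_Z\ \le\ h^0(M)\ =\ \delta-\deg E+h^1(M).
\end{equation}
Also $\deg M_Z\ge\delta_Z-1\ge0$.

\medskip\noindent{\bf Case 3:} $h=2$. \
Here $\delta=3$ and $\deg M=4-\deg E$. No point is of kind (II), so $\mu\le\frac14\deg E\le1$. Thus
$\delta_Z\ge2$ and $\deg M>0$. This in turn gives $\mu=0$, $\delta_Z\ge3$ and $\deg M_Z\ge2$. Then
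$2n\le\deg M\le4$, contrary to $n>2$.

\medskip\noindent{\bf Case 4:} $h=0$, or $h=1$ and $\deg M>0$. \
Now $h^1(M)=0$. By \eqref{RR} we get $E=0$, $\mu=0$ and $\delta_Z=h^0(M)=n\deg M_Z+1-h$. Hence
$(n-1)\deg M_Z\le h$. Since $n>2$, it follows that $\deg M_Z=0$ and $h=0$. So $Z$ has genus $0$ and
$\deg\Delta_Z=\deg\Delta_Y=4$. Thus $Q$ consists of four tame points. As $E=0$, each $y\in Q$ lies above a tame
point and has $n_y=1$.

If every fiber above $S$ had a point outside $Q$, then \eqref{two} would give $\sum d_z/e_z=2$ and $g=1$. So
the fiber above some tame point is contained in $Q$, and $n\le4$. There are at least two further points in $S$.
If $n=3$, each of them has a point of $Q$ above it, by \eqref{two}, and then $r\ge5$. So $n=4$, and the
inertia groups at the further points act on the sheets by double transpositions. The monodromy group is then
the Klein $4$-group, and $f$ is Galois.

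\medskip\noindent{\bf Case 5:} $h=1$ and $\deg M=0$. \
We work over $\overline K$. Here $M\sim0$ and $E\sim\Delta_Y$, the curve $Z$ has genus $0$, and
$\deg\Delta_Z=4$. By \eqref{RR} we have $\deg E-\mu\le1$. So either $\deg E=1$, or $E=2y_0$ with $y_0$ wild.
In both cases $E=\Delta_Y$, and $Q$ consists of one point $y_0$.

Put $z_0=f(y_0)$. From $E_{y_0}=b_{y_0}$ we get $n_{y_0}=2$ if $z_0$ is tame, and $N_{y_0}=1$ if $z_0$ is
wild. Hence $e_{z_0}\ge4$, and \eqref{two} shows that $y_0$ is the only point above $z_0$. Since $n>2$, the
point $z_0$ is wild and $p\mid n$. By \eqref{two}, $n$ is even, and the rest of $S$ consists of two tame points
of index $2$ or of one minimal wild point.

Let $Z'\to Z$ be the double cover that is branched only at $S\setminus\{z_0\}$ and has there the same local
extensions as $X\to Z$. It has genus $0$. The normalization $Y'$ of $Y\times_ZZ'$ is connected, because $z_0$
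is totally ramified in $Y$ and unramified in $Z'$. It is \'etale of degree $2$ over $Y$. So $Y'$ has genus $1$,
and its two points $y',y''$ above $y_0$ satisfy $2y'\sim2y''$. A suitable coordinate on $Z'$ has divisor
$n(y'-y'')$ on $Y'$, so it is an $(n/2)$-th power there. Since $Y'\to Z'$ is separable, $p\nmid n/2$. Thus
$p=2$, and $n/2$ is odd and greater than $1$.

Let $w$ be a coordinate on $Z$ with its zero at $z_0$ and its pole at the other point of $S$. All points above
$S$ have $N_y=1$, so $\omega=dw/w$ is a nowhere vanishing regular differential on $Y$. Write
$\omega=(a+\cdots)\,d\tau$ with $\tau=\tau_{y_0}$. The Cartier operator fixes $\omega$. Hence $a$ is the Hasse
invariant of the elliptic curve $(Y,y_0)$ with the cotangent vector $d\tau$.

The field $\overline K((\tau))$ is quadratic over $\overline K((w_1))$, where $w_1^{n/2}=w$, and this
quadratic extension is minimal wild. After scaling $w_1$, it is generated by a root of $\eta^2+\eta=1/w_1$. From
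$\omega=dw_1/w_1=d\eta/(\eta^2+\eta)$ we see that $\eta$ has principal part $1/(a\tau)$. Let $\zeta\ne1$ be an
$(n/2)$-th root of unity. The completion $\overline K((u_x))$ of $X$ above $y_0$ is Galois over
$\overline K((w))$. So it also contains a root of $\eta_1^2+\eta_1=\zeta^2/w_1$. Then $\eta_2=\eta_1+\zeta\eta$
satisfies
\[
\eta_2^2+\eta_2\ =\ (\zeta^2+\zeta)\,\eta .
\]
Thus $\overline K((u_x))/\overline K((\tau))$ contains the Artin--Schreier extension with reduced equation
$T^2+T=(\zeta^2+\zeta)/(a\tau)$. In particular $y_0$ is wild. Every intermediate field of this extension comes
from one of $k((u_x))/k((\tau))$, and the reduced equation is unique. Hence $a\in k$.

But since $y_0$ is wild, $\cY$ is the universal deformation of an elliptic curve with a non-zero cotangent
vector. The Hasse invariant is a non-constant function on the smooth irreducible moduli stack of such pairs.
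So $a\notin k$. This contradiction completes the proof of Proposition \ref{normal}. \qed

\section{The full automorphism group}

Recall the group $A$ defined in Section \ref{types}.

\begin{Theorem}\label{main}
Let $X$ be a non-exceptional $H$-curve in characteristic $p>0$, and let $G$ be its group of persistent
automorphisms. Then $H$ is normal in $G$, and $G/H\le A$.

In particular, statements {\rm(i)}, {\rm(ii)} and {\rm(iii)} of the introduction hold for every generic
$H$-curve, with $s=\sum\lceil d_y/e_y\rceil$.
\end{Theorem}

\begin{proof}
We first show that $H$ is normal. By Proposition \ref{normal} we may assume that $h=0$ and $r\le3$, so that
$s\ge5$. Choose three distinct points $y_1,y_2,y_3$ that include those of $Q$. By \eqref{RH},
\[
\kappa\ =\ s-5+c_{y_1}+c_{y_2}+c_{y_3}\ >\ c_{y_i}+c_{y_j}\qquad(i\ne j).
\]
By Lemma \ref{schiffer}(b), $G$ preserves the fibers above at least two of these points, say $y_1$ and $y_2$. A
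coordinate on $Y$ with divisor $y_1-y_2$ then has a $G$-invariant divisor on $X$, so $G$ multiplies it by
constants. Thus $G$ preserves $k(Y)$, and $H$ is normal.

In all cases, $G/H$ now acts faithfully on $Y$ and preserves $B$. By Lemma \ref{schiffer}(a) and Serre duality,
it acts trivially on $H^0(Y,2K_Y+B)$. If $2h+s\ge5$, the divisor $2K_Y+B$ has degree at least $2h+1$. So it is
very ample, and $G=H$. If $(h,s)=(2,0)$ or $(1,2)$, the ratios of its sections generate the function field of
$Y/A$. So $G/H\le A$.

There remain $(h,s)=(1,1)$ and $(0,4)$, with $r=s$. Choose a locally trivial deformation for which $\cY$ is the
universal deformation of $(Y,Q)$. The group $G/H$ acts on $\cY$ and permutes the marked sections. On the
generic fiber the $j$-invariant, respectively the cross ratio, is transcendental over $k$. So $G/H$ acts there
through $A$, and by specialization it does so on $Y$.

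The last assertion follows from Lemma \ref{persistent}(b), since exceptional $H$-curves have $(h,s)=(0,3)$ or
$(0,4)$ and fewer than four branch points.
\end{proof}

\begin{Theorem}\label{criterion}
Let $k$ be any algebraically closed field of characteristic $p>0$, let $g\ge2$, and let $H$ be a finite group.
The following are equivalent.
\begin{enumerate}
\item[(a)] $H\cong\Aut(X)$ for some non-exceptional curve $X$ of genus $g$ over $k$.
\item[(b)] There is a non-exceptional $H$-curve $X$ of genus $g$ over $k$ such that no non-trivial element of
$A$ lifts to an automorphism of $X$.
\end{enumerate}
The equivalence also holds with the type of the action prescribed.
\end{Theorem}

\begin{proof}
A curve as in (a) satisfies (b). For a curve as in (b), Theorem \ref{main} gives $G=H$. Lemma
\ref{persistent}(a) then provides an $H$-curve of the same type with automorphism group $H$.
\end{proof}

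\begin{Remark}
The lifting condition in {\rm(b)} is empty when $2h+s\ge5$. By \eqref{RH}, this is the case whenever
$|H|<g-1$. So in every characteristic, each group of order less than $g-1$ that acts faithfully in genus $g$ is
a full automorphism group in genus $g$.
\end{Remark}

\part{Comparison with characteristic $0$}

\section{Groups of order prime to $p$}

The {\bf signature} of a tame action is the unordered list of the $e_y$ with $y\in Q$.

\begin{Theorem}\label{primetop}
Let $g\ge2$ and $p\nmid|H|$. Then $H$ is the full automorphism group of a non-exceptional genus $g$ curve over
$k$ if and only if it is so over $\bC$. The same holds with the signature prescribed. Thus the criterion by
generating systems in {\rm\cite[Theorem 5.3]{MSSV}} is valid over $k$.
\end{Theorem}

\begin{proof}
Fix a signature of length $r$, and hence $h$, with $3h-3+r>0$. For a genus $h$ curve $Y$ with a set $Q$ of $r$
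points, consider the following property.
\begin{quote}
$(*)$ \ There is a connected $H$-cover of $Y$, with branch set $Q$ and the given signature, to which no
non-trivial element of $A$ lifts.
\end{quote}
An element of $A$ lifts if and only if it preserves the corresponding normal subgroup of
$\pi_1(Y\setminus Q)$. So $(*)$ depends only on the maximal prime-to-$p$ quotient of this group, with its
inertia subgroups and the outer action of $A$.

In characteristic $0$, property $(*)$ is unchanged by extension of the algebraically closed base field. It is
also independent of $(Y,Q)$, because the moduli space is connected and $(Y,Q,A)$ is topologically locally
constant on it. Given $(Y,Q)$ over $k$, lift it to the Witt ring of $k$. The definition of $A$ applies to the
lifted family, so $A$ acts on that family. Grothendieck's specialization theorem \cite[Exp.~XIII, \S2]{SGA}
identifies the maximal prime-to-$p$ quotients of the fundamental groups of the two geometric fibers, compatibly
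with inertia subgroups and with automorphisms of the family. So $(*)$ holds for one pair over $k$ if and only
if it holds for all pairs over $k$ and over $\bC$.

Over $k$, Theorem \ref{criterion} says that $(*)$ is equivalent to $H$ being a full automorphism group with the
given signature. The same is true over $\bC$. Indeed, the necessity of $(*)$ is clear. Conversely, take a cover
$X$ as in $(*)$ with $(Y,Q)$ generic. By statements (i)--(iii) over $\bC$, the group $H$ is normal in
$\Aut(X)$. The quotient acts on the generic pair $(Y,Q)$, so it lies in $A$. By $(*)$ it is trivial.
\end{proof}

\section{Exceptional actions}

The curves in this section are well known. We use them to show that the conclusions of Theorem \ref{main} do
not extend to exceptional actions.

\subsection{The case $(h,s)=(0,3)$}
Let $q\ge3$ be a power of $p$. The group $H=C_{q+1}\times C_{q+1}$ acts diagonally on the curve
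$x^{q+1}+y^{q+1}+1=0$, with rational quotient and three tame branch points. There are only finitely many
$H$-curves of this type, so each of them is generic. The curve admits the group $\mathrm{PGU}_3(q)$, of order
$q^3(q^2-1)(q^3+1)$. Thus in each characteristic $p>0$ the index $[\Aut(X):H]$ is unbounded on generic
$H$-curves, even for $p\nmid|H|$.

\subsection{The case $(h,s)=(0,4)$ with $r\le3$}
The weights are $(2,2)$, $(2,1,1)$, $(4)$ or $(3,1)$. For each of these patterns we give a type in which every
curve has $[\Aut(X):H]>4$.

\medskip\noindent
Weights $(2,2)$: \ Let $p$ be odd, and let $H_0=C_p\times C_p$ act by translations on
\[
(x^p-x)(y^p-y)=c,\qquad c\ne0 .
\]
The quotient has coordinate $t=x^p-x$. The branch points are $t=0,\infty$, with $e=p$, $d=2p-2$ and distinct
inertia groups. By Artin--Schreier theory, every $H_0$-curve of this type has such an equation. So it admits the
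maps $(x,y)\mapsto(y,x)$ and $(x,y)\mapsto(\alpha x,\alpha^{-1}y)$ for $\alpha\in\bF_p^*$. The index is at
least $2(p-1)$, which exceeds $4$ for $p\ge5$.

\medskip\noindent
Weights $(2,1,1)$: \ Let $H$ be generated by $H_0$ and $(x,y)\mapsto(y,x)$. Every $H$-curve of this type
restricts to an $H_0$-curve of the previous type. So the index is at least $p-1$, which exceeds $4$ for
$p\ge7$. Moreover $H$ is not normal for $p\ge5$, since an involution exchanging $t=0$ and $t=\infty$ does not
commute with $t\mapsto\alpha t$ unless $\alpha^2=1$.

\medskip\noindent
Weight $(4)$: \ Let $p=3$ and $H_0=C_3$, with one branch point and $d=10$. After a change of coordinates, every
such curve has the form
\[
y^3-y=x^4+ax^2 .
\]
It admits $x\mapsto-x$. The translation $x\mapsto x+c$ lifts whenever $c+(c^3+2ac)^3=0$, and this equation has
nine distinct roots (compare \cite{LM}). So the index is at least $18$.

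\medskip\noindent
Weights $(3,1)$: \ Let $H\cong C_6$ be generated by this $H_0$ and $x\mapsto-x$. The wild point has $e=6$ and
$d=13$, and there is one tame point. By restriction to $H_0$, every $H$-curve of this type has index at least
$9$. Again $H$ is not normal, since an involution fixing $x=\infty$ commutes with no non-trivial translation.

\end{document}
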